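# Atomic scale engines: Exact limits of speed and load, approached with one active bond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best force–velocity relation available to a chain of $N$ identical particles that propels itself over a sinusoidal surface by changing the rest lengths of its bonds. The result covers all driving protocols, masses and spring constants. It is explicit for overdamped motion, where the stall force per particle is $\cos(\pi/N)$ times the largest surface force. One driven bond suffices to come arbitrarily close to the limit. It follows that an engine can carry any number of inactive particles, and that two particles can form an engine exactly when they are underdamped.

---

An object that changes its shape periodically can travel over a corrugated surface, even if neither has a preferred direction. Porto, Urbakh and Klafter [1] demonstrated this numerically for a Frenkel–Kontorova chain with modulated rest lengths. For one family of waveforms they found an engine of three particles, estimated its top speed and maximal load, and observed that it can tow about half its own number of inactive particles. Many related motors and crawlers have been studied since [2–8]. To our knowledge, however, it has remained open how small, fast and strong this engine can be when the driving is chosen freely.

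In this Letter we settle these questions, placing no restriction on the amplitude or waveform of the driving. We show that: (a) the velocity at a given load obeys a sharp bound that does not depend on the spring constant, (b) the bound is approached by driving a single end bond periodically, without feedback, (c) the number of inactive particles carried is unlimited, and (d) the minimal size is two below the critical damping and three otherwise. With the mass, friction and springs of Ref. [1], three particles can move stably 7.9 times faster than reported there, or twice as fast against three times the load.

The model consists of $N\ge2$ particles of mass $m$ and friction constant $\eta$, joined by springs of constant $k$. They move in a sinusoidal potential of amplitude $\Phi_0$ and period $b$, and a load $F\ge 0$ acts on each of them. We measure length in $b/2\pi$, force in $f_0=2\pi\Phi_0/b$ and velocity in $f_0/\eta$. With the origin at a point of largest forward surface force,

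$$Dx_i=\cos x_i-F+T_i-T_{i-1},\qquad T_i=\kappa\,[x_{i+1}-x_i-a_i(t)],\tag{1}$$

where $T_0=T_N=0$ and

$$D=\mu\frac{d^2}{dt^2}+\frac{d}{dt},\qquad \mu=\frac{4\pi^2m\Phi_0}{\eta^2b^2}\ge0,\qquad \kappa=\frac{kb^2}{4\pi^2\Phi_0}>0 .$$

The rest lengths $a_1(t),\dots,a_{N-1}(t)$ form the *protocol*. A *gait* is a solution with $x_i(t+P)=x_i(t)+2\pi$ under a $P$-periodic protocol. It is *stable* if all its Floquet multipliers lie inside the unit circle.

The spring law of Ref. [1] contains $|x_{i+1}-x_i|$, and it agrees with (1) while the particles keep their order. For any gait this is ensured by adding a large enough multiple of $2\pi$ to all rest lengths, which only shifts the $x_i$ by multiples of $2\pi$. As in Ref. [1], rest lengths therefore matter only modulo $b$.

To state the result, let $X=N^{-1}\sum_i x_i$, $\ell=2\pi/N$, and

$$g(X)=\max_{j\in\mathbb Z}\cos(X-j\ell),\qquad p(X)=g(X)-F .$$

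The mean of $g$ is $\bar g=(N/\pi)\sin(\pi/N)$. A *running solution* of the one-particle equation $DX=p(X)$ is a positive $\ell$-periodic velocity profile $\dot X=w(X)$. It satisfies

$$\mu ww'+w=p,\qquad\text{and we put}\quad \tau=\int_0^\ell\frac{dX}{w},\quad V=\frac{\ell}{\tau}.\tag{2}$$

We show below that it is unique, and that it exists precisely for $F$ below a threshold $F_c$. For $F\ge F_c$ we put $V=0$. The following statements hold for all $N$, $\mu$ and $\kappa$.

**(I)** *For every protocol and every initial state, $\limsup_{t\to\infty}X(t)/t\le V$.*

**(II)** *Let $F<F_c$, and let $a_2,\dots,a_{N-1}$ be arbitrary constants. There are smooth periodic functions $a_1(t)$ that produce gaits with velocity arbitrarily close to $V$.*

**(III)** *These gaits can be chosen stable if $\mu=0$, or if $F\le2\cos(\pi/N)-1$, or if*

$$4\kappa\sin^2\frac{\pi}{2N}>\mu\,[1-(F+V)^2]+\frac1{4\mu}.\tag{3}$$

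**(IV)** *For $\mu=0$ one has $F_c=\cos(\pi/N)$, and below this load $V$ equals*

$$V_0=\frac{\pi\sqrt{1-F^2}}{2N\,\operatorname{artanh}\!\left(\sqrt{\frac{1+F}{1-F}}\,\tan\frac{\pi}{2N}\right)}.\tag{4}$$

*For $\mu>0$ one has $\cos(\pi/N)\le F_c\le\bar g$. Moreover $V\ge V_0$ for $F<\cos(\pi/N)$, and $V\le\bar g-F$ for $F<F_c$.*

Thus $V$ is the exact optimal force–velocity relation and $F_c$ is the exact stall force.

We begin with the running solution and with (IV), allowing any real $F$ for the moment. For $\mu=0$ we have $w=p$, and integration gives (4). For $\mu>0$, integrate (2) over a period, once as it stands and once after division by $w^2$:

$$\int_0^\ell w\,dX=\ell(\bar g-F),\qquad\int_0^\ell\frac{p}{w^2}\,dX=\tau.\tag{5}$$

Positive solutions of (2) cannot cross, so the first identity gives uniqueness. It also requires $F<\bar g$. By the second identity, the return map $w(0)\mapsto w(\ell)$ has derivative $e^{-\tau/\mu}\ne1$ at its fixed point. A running solution therefore survives small changes of the equation. At the maximum of $w$ we have $w=p$, so $w\le1-F$.

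If $F<\cos(\pi/N)$, then $p>0$ and the return map sends $[\min p,\max p]$ into itself, so a running solution exists. If $w_F$ exists and $F'<F$, solutions for $F'$ that start between $w_F$ and $1-F'$ remain there. Hence $w_{F'}\ge w_F$ exists too. The admissible loads thus form an interval $(-\infty,F_c)$ with $\cos(\pi/N)\le F_c\le\bar g$. The Cauchy–Schwarz inequality and (5) give $\ell^2\le\tau\ell(\bar g-F)$ and, when $p>0$, $\tau^2\le\tau\int_0^\ell dX/p$. This proves (IV).

We also need that $V\to0$ as $F\uparrow F_c$. For $\mu=0$ this follows from (4). For $\mu>0$, the equation $(\mu/2)(w^2)'=p-w$ shows that $w_F^2$ decreases uniformly to a $C^1$ limit $w_c^2$ obeying the same equation. The limit must vanish at some $X_0$, since otherwise it would be a running solution at $F_c$. At this minimum $p(X_0)=0$. Hence $(\mu/2)(w_c^2)'\le X-X_0$ and $w_c\le(X-X_0)/\sqrt\mu$ for $X>X_0$. Monotone convergence gives $\tau\to\infty$.

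The bound (I) rests on the fact that every configuration satisfies

$$\frac1N\sum_i\cos x_i\le g(X).\tag{6}$$

For $N=2$ this follows from $\cos x_i+\cos x_j=2\cos\frac{x_i+x_j}2\cos\frac{x_i-x_j}2$. For $N\ge3$, consider a maximizer at fixed $X$. By the Lagrange condition, all $\sin x_i$ are equal. If some pair had $\cos\frac{x_i+x_j}2=0$, we could vary $x_i-x_j$ freely and obtain maximizers that violate this condition. Maximality therefore forces $|\cos\frac{x_i-x_j}2|=1$ for every pair. All particles then share one phase modulo $2\pi$, and this phase lies in $X+\ell\mathbb Z$, which proves (6).

The tensions cancel in the sum of Eqs. (1), so $DX\le p(X)$. Let $F<F_c$. For $\mu=0$ this reads $\dot X\le w(X)$. For $\mu>0$ define

$$Z=\tfrac{\mu}{2}\left[\max\{\dot X,w(X)\}^2-w(X)^2\right]\ge0 .$$

Whenever $\dot X>w$,

$$\dot Z\le\dot X(p-\dot X)-\dot X(p-w)=-\dot X(\dot X-w),$$

and otherwise $Z=0$. Hence $\int_0^\infty(\dot X-w)_+\,dt\le Z(0)/\min w$. In both cases $\int_0^{X(t)}dX/w\le t+\text{const}$, that is, $X(t)\le Vt+\text{const}$. If $F\ge F_c$, then $DX\le g(X)-F'$ for every $F'<F_c$, and we let $F'\uparrow F_c$. This proves (I).

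To approach the bound, all particles must share one phase and keep it near the point of largest force. This is what they would do on a surface that is moved forward by $b/N$ at regular intervals. We first analyze such a stepped surface, and then show that a single bond can imitate it.

Fix a small $\delta>0$. Let $\varphi(t)$ solve $D\varphi=\cos\varphi-F$ while increasing from $-\pi/N+\delta$ to $\pi/N+\delta$. For $\mu>0$ we require equal initial and final velocities $w_0$. At $\delta=0$ this is the running solution. By the persistence noted above it exists for small $\delta$, and its duration $\tau_\delta$ tends to $\tau$ as $\delta\to0$. Continue $\varphi$ periodically as a sawtooth, and put $s(t)=\ell\lfloor t/\tau_\delta\rfloor$. Then $y_i=\varphi+s$ solves

$$Dy_i=\cos[y_i-s(t)]-F-\kappa(Ly)_i,\tag{7}$$

where $(Ly)_i$ is the sum of $y_i-y_j$ over the neighbors $j$ of $i$. This solution advances by $2\pi$ in the time $P=N\tau_\delta$, so its velocity tends to $V$ as $\delta\to0$.

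Small deviations from it separate into normal modes,

$$D\xi+[\sin\varphi(t)+\Lambda]\,\xi=0,\qquad\Lambda=4\kappa\sin^2\frac{\pi j}{2N},\quad j=0,\dots,N-1.\tag{8}$$

The offset $\delta$ makes the uniform mode $\Lambda=0$ stable. To see this, note that $\dot\varphi>0$ solves its equation between steps. For $\mu=0$ the multiplier over one step is therefore

$$\frac{\cos(\pi/N+\delta)-F}{\cos(\pi/N-\delta)-F}\in(0,1).$$

For $\mu>0$, let $M$ propagate $(\xi,\dot\xi)$ over one step, so that $d=\det M=e^{-\tau_\delta/\mu}$. It maps $(w_0,\ddot\varphi(0^+))$ to $(w_0,\ddot\varphi(0^+)-\Delta/\mu)$, where $\Delta=2\sin(\pi/N)\sin\delta$. Following $M$ by the shear $\dot\xi\mapsto\dot\xi+\Delta\,\xi/(\mu w_0)$ thus gives a matrix with eigenvalues $1$ and $d$. Reduction of order gives $M_{12}=w_0^2\int_0^{\tau_\delta}e^{-t/\mu}\dot\varphi^{-2}dt$, and so

$$\operatorname{tr}M=1+d-\frac{\Delta\,w_0}{\mu}\int_0^{\tau_\delta}\frac{e^{-t/\mu}}{\dot\varphi^{2}}\,dt .\tag{9}$$

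For small $\delta>0$ we have $0<\operatorname{tr}M<1+d$ and $0<d<1$. Both multipliers then lie inside the unit circle.

The modes with $\Lambda>0$ are stable under each of the conditions in (III). By continuity it suffices to check this at $\delta=0$. For $\mu=0$ the multiplier is $e^{-\Lambda\tau}$. For $\mu>0$, the periodic substitution $\xi=wz$ turns (8) into

$$\mu\ddot z+\frac{2p-w}{w}\,\dot z+\Lambda z=0 .$$

Between steps, $2p-w>2\cos(\pi/N)-1-F$. Under the second condition in (III), the form $\mu\dot z^2+\Lambda z^2$ therefore decreases strictly over each period for every nonzero solution, which gives stability.

Under condition (3), put $\xi=e^{-t/2\mu}\zeta$ and $Q=\Lambda-1/(4\mu)>0$. Then $\mu\ddot\zeta+(Q+\sin\varphi)\zeta=0$, and the logarithmic growth rate of $\mu\dot\zeta^2+Q\zeta^2$ is at most $|\sin\varphi|/\sqrt{\mu Q}$. Hence $\xi$ decays exponentially if $\mu\langle|\sin\varphi|\rangle^2<Q$, where brackets denote time averages. This follows from (3), because

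$$\langle|\sin\varphi|\rangle^2\le1-\langle\cos\varphi\rangle^2=1-(F+V)^2 .$$

We now return to the fixed surface. Take smooth $P$-periodic functions $n_1,\dots,n_{N-1}$, set $n_0=n_N=0$, and substitute $x_i=y_i+n_i-n_{i-1}$. Equation (1) becomes exactly

$$Dy_i=\cos(y_i+n_i-n_{i-1})-F-\kappa(Ly)_i+\kappa(e_i-e_{i-1}),\tag{10}$$

where $e_0=e_N=0$ and

$$e_i=n_{i+1}-2n_i+n_{i-1}-Dn_i/\kappa-a_i .\tag{11}$$

Call $n_i$ *admissible* if $n_i(t)\in-i\,s(t)+2\pi\mathbb Z$ except during a total time $\varepsilon$ per period. These sets are $P$-periodic. The end values $n_0=n_N=0$ are admissible because $Ns\in2\pi\mathbb Z$, and this is where the step length $b/N$ enters. If all $n_i$ are admissible, the surface forces in (7) and (10) coincide except during a time $O(\varepsilon)$. It remains to make the $e_i$ harmless.

If all bonds are active, we define the $a_i$ by $e_i=0$. One may take for $n_i-n_{i-1}$ a mollified version of $2\pi\lfloor(t/\tau_\delta+i-1)/N\rfloor-s(t)$, since these functions sum to zero. At each step one particle then hops ahead by $b$ relative to the others, in turn from front to rear.

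If only $a_1$ may vary, we use the freedom to add multiples of $2\pi$ to the $n_i$. For any index $i$ and any continuous $P$-periodic function $r$, there is an admissible $n_i$ with

$$\Big|\int_0^t(n_i-r)\,dt'\Big|\le\varepsilon\qquad(0\le t\le P).\tag{12}$$

Indeed, cut the period into short cells on which $s$ is constant. On each cell let $n_i$ take the two allowed values that bracket the mean of $r$, for durations that reproduce this mean. The integral then vanishes at the ends of the cells, and it is small inside them if they are short enough. Finally, smooth the finitely many jumps over sufficiently short times.

Choose any admissible $n_{N-1}$. For $i=N-1,\dots,2$ in turn, choose $n_{i-1}$ by (12) with

$$r=a_i+2n_i-n_{i+1}+Dn_i/\kappa,$$

which is already fixed at that stage. By (11), each of $e_2,\dots,e_{N-1}$ then has a primitive bounded by $\varepsilon$ on $[0,P]$. Last, define $a_1(t)$ through (11) so that $e_1=u(t)$, where $u$ is a smooth periodic function still at our disposal.

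Compare (10) with (7), adding the force $\kappa u\,(1,-1,0,\dots,0)$ to the latter. The remaining $e_i$ terms in (10) are the time derivative of a vector $E(t)=O(\varepsilon)$. They are removed by using $\dot y-E/\mu$ as the velocity variable, or $y-E$ as the position if $\mu=0$. The two vector fields then have uniformly bounded first and second derivatives in the state. The fields and their first derivatives differ by amounts whose time integrals are $O(\varepsilon)$, however large the $n_i$ are. By Gronwall's inequality, the two period maps differ by $O(\varepsilon)$ in $C^1$, as functions of the initial state and of any fixed finite set of coefficients in $u$. We subtract $2\pi$ from the final positions, so that gaits are fixed points of these maps.

Under any condition in (III), take $u=0$. The fixed point of (7) has all its multipliers inside the unit circle, so for small $\varepsilon$ it persists as a stable fixed point of (10). This is a stable gait of (1) with velocity exactly $\ell/\tau_\delta$, and (III) is proved.

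In general a mode with $\Lambda>0$ might have the multiplier $1$, and here we use $u$. We claim that the linearized fixed point equation of (7) is onto when both the initial state and $u$ are varied. Otherwise, by the Fredholm alternative, the adjoint system

$$\mu\ddot\psi-\dot\psi+\psi\sin\varphi+\kappa L\psi=0$$

has a nonzero $P$-periodic solution with $\int_0^P(\psi_1-\psi_2)u\,dt=0$ for all $u$. Then $\psi_1=\psi_2$, and subtracting successive equations gives $\psi_1=\psi_2=\dots=\psi_N$. This is impossible, since the uniform mode has no multiplier on the unit circle. Finitely many coefficients in $u$ therefore make the linearization onto. By the inverse function theorem, applied on a complement of its kernel, the fixed point equation remains solvable after a small $C^1$ perturbation. This proves (II).

Let us apply these results to the parameters of Ref. [1], which are $N=3$, $\mu=25/16$ and $\kappa=1$. The values reported there are $v_{\max}\approx(\pi/25)\sqrt{\Phi_0/m}$ and $F_{\max}\approx\Phi_0/b$. In our units they are $4\pi/125\approx0.10$ and $1/2\pi\approx0.16$. Statement (IV) gives:

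| Load $F$ | Velocity in Ref. [1] | Optimal velocity |
|---|---|---|
| $0$ | $0.10$ | $0.795<V<0.827$ |
| $1/2\pi$ | $0.10$ | $0.626<V<0.668$ |
| $0.48$ | no forward motion | $0.212<V<0.347$ |

For these parameters, condition (3) reads $F+V>0.68$. The sum $F+V_0$ does not increase with $F$, since $dV_0/dF=-\ell\int p^{-2}/(\int p^{-1})^2\le-1$, and it exceeds $0.69$ at $F=0.48$. The optimum is thus approached by stable gaits over the whole range of the table.

Next we consider a cargo of $N'$ inactive particles, attached by springs of constant rest length as in Ref. [1]. Engine and cargo together form a chain to which (II) applies. At $F=0$ the second condition in (III) holds for every total size $N\ge3$. *Two particles joined by one active bond can therefore carry any number $N'\ge1$ of inactive particles in a stable gait, for every $\mu$ and $\kappa$.* Since $V_0$ increases with $N$, the velocity can always exceed $0.795$, and (IV) gives

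$$V=1-\frac{\pi^2}{6N^2}+O(N^{-4}),\qquad N=N'+2 .$$

The vibrations sent down the chain turn the cargo particles into additional feet. Repeating the construction with $s\to-s$ and $y\to\pi-y$ reverses the motion, so the same bond can push or pull.

Concerning the minimal size, (II) and (IV) show that three particles always suffice. *Two particles can sustain a nonzero mean velocity at $F=0$ if and only if $\mu>1/4$*, that is, $\eta<(4\pi/b)\sqrt{m\Phi_0}$. At $F=0$, Eq. (1) is invariant under $x_i\to\pi-x_{N+1-i}$, $a_i\to a_{N-i}$. By this symmetry, (I) and (II), we only have to decide whether a running solution exists. For $\mu=0$ it does not, by (IV). For $\mu>0$, shift the origin so that $p=\sin X$ on the period $[0,\pi]$.

Let $\mu\le1/4$ and $W=2\sin X$. On $(0,\pi)$,

$$\mu WW'+W-\sin X=(1+4\mu\cos X)\sin X>0,$$

so a positive solution of (2) can cross $W$ only downward. A running solution has $\int w=2<\int W$ and lies below $W$ somewhere. It stays below, which contradicts $w(\pi)>0$.

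Now let $\mu>1/4$, and follow the unstable branch of the saddle $X=0$ of $DX=\sin X$. Its velocity cannot vanish in $(0,\pi)$, where the force is positive. Nor can it converge monotonically to $\pi$, which is now a focus. It therefore reaches $\pi$ with a velocity $c\in(0,1]$. Solutions with $w(0)\in[c,1]$ stay above this branch and do not exceed $1$. The return map sends $[c,1]$ into itself, and its fixed point is a running solution.

The parameters of Ref. [1] lie above this threshold, and they satisfy (3) for $N=2$ because $2>25/16+4/25$. To bound the velocity, note that $w$ has mean $2/\pi$, and that $\mu w'\ge\frac\pi2|\sin X|-1$ wherever $w\le2/\pi$. Hence

$$V\ge\min w\ge\frac2\pi-\frac{16}{25}\int_0^\pi\Big(1-\frac\pi2\sin X\Big)_+dX>0.21 .$$

A stable dimer can thus run twice as fast as the original three-particle engine. For $N=2$ the reflection leaves the protocol unchanged, so the direction of a dimer is selected by its initial state.

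The bound (I) uses only the cancellation of internal forces, so it also covers other geometries. It holds unchanged for the wheels of Ref. [1]. The two-dimensional surface used there for cars equals $-(\Phi_0/2)[\cos(2\pi x^{(1)}/b)+\cos(2\pi x^{(2)}/b)]$. Each velocity component of a car therefore obeys (I) with $\Phi_0$ replaced by $\Phi_0/2$, whatever the network of bonds.

Some remarks on robustness and cost are in order. For $\mu=0$, Eq. (1) obeys the no-passing rule [9], so solutions that start ordered in every coordinate remain ordered. Every solution is then trapped between two translates of the gait, and the velocity is the same for all initial states. For $\mu>0$ we have proved only local stability, and only under the conditions in (III). Thermal noise is not included.

Each of our gaits uses finite forces, but the construction requires ever larger forces as the optimum is approached. With all bonds active, the bond lengths change by about $b$, and a hop of duration $\varepsilon$ takes tensions of order $\mu/\varepsilon^2+1/\varepsilon$. With one active bond, the amplitudes and frequencies in the construction also grow rapidly with the cargo, as does the integer part of the rest lengths needed to keep the particles in order. The comparison with Ref. [1] is therefore made at equal mass, friction, stiffness and corrugation, and not at equal driving amplitude.

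Among other approaches, moving dimers have been obtained from unequal external forces [2], from stretch-dependent friction [3], and from an external drive combined with a nonconvex bond [4]. Rigorous lower bounds on the transport speed are known for infinite chains in an asymmetric pulsating potential [5]. Inertial two-body locomotion [6] and optimal control by internal forces [7,8] have been studied for crawlers with dry friction on a featureless support. Frenkel–Kontorova chains have been controlled from one end by an external torque with feedback [10].

Several of our tools are borrowed. The function $g$ is familiar from the ground state energy of a flux-biased Josephson ring [11], and the treatment of the running solution follows that of the driven pendulum [12]. Solving backward along a chain is the idea of differential flatness [13], and (12) is pulse-width modulation. The threshold $\mu=1/4$ comes from the phase plane argument for the minimal speed of a reaction front [14]. What is new here, to our knowledge, is the sharp limit over all protocols, its approach with one internal actuator, and the resulting answers on cargo and size.

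In conclusion, the speed and strength of these engines are limited by a single constraint. Internal forces can place the particles at will, but they cannot act on the center of mass, so they can reset a common phase only in steps of $b/N$. This constraint fixes the entire force–velocity relation, which depends on the number of particles but not on how many of the bonds are driven in addition to an end bond. Finding the corresponding optimum under a prescribed limit on the driving amplitude or power remains open.
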